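\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\RP}{{\mathbb R}{\rm P}}
\newcommand{\EM}{{\rm EM}}
\newcommand{\Map}{{\rm Map}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\MM}{{\mathcal M}}

\begin{document}

\title[Cohomology of spaces of equivariant maps of spheres]
{Rational cohomology of spaces of equivariant maps of spheres
by induction over equators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vassiliev's formulas for the rational cohomology
of the spaces of even and odd maps $S^m\to S^M$, $m<M$, and of
$\Z_r$-equivariant maps of odd-dimensional spheres, both pointed and
non-pointed. The proof is an induction on $m$. It uses only the Serre
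spectral sequence and the classical rational description of the loop
spaces of a sphere. It also gives the cohomology rings of the pointed spaces.
\end{abstract}

\maketitle

\section{Main results}

\subsection{Cohomology of spaces of equivariant maps of spheres}

Let $1\le m<M$ and $i\in\{0,1\}$. We write $\EM_i=\EM_i(S^m,S^M)$ for the
space of continuous maps $f:S^m\to S^M$ with $f(-x)=(-1)^if(x)$. Fix base
points $x_0\in S^m$ and $y_0\in S^M$. Evaluation at $x_0$ is a fiber bundle
\begin{equation}\label{ev}
\EM_i\longrightarrow S^M,
\end{equation}
and we write $\EM_i^*$ for its fiber over $y_0$. All cohomology below has
coefficients in $\Q$.

\begin{theorem}[{\cite[Theorem 1]{V}}]\label{main}
The Poincar\'e series of $H^*(\EM_i^*)$ and $H^*(\EM_i)$ are those of
Table \ref{tab}. The spectral sequence of the bundle \eqref{ev} has no
non-zero differentials in cases {\rm I} and {\rm II}. In the other cases its
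non-zero differentials are exactly the following ones, for all $l\ge0$:
\[
\begin{array}{rl}
{\rm III}: & \E_M^{0,\,(l+1)(2M-m-1)}\to \E_M^{M,\,l(2M-m-1)+M-m},\\[3pt]
{\rm IV}: & \E_M^{0,\,l(M-m)+M-1}\to \E_M^{M,\,l(M-m)},\\[3pt]
{\rm V}: & \E_M^{0,\,l(2M-m-1)+M-1}\to \E_M^{M,\,l(2M-m-1)}.
\end{array}
\]
\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{2.4}
\begin{tabular}{|c|l|c|c|c|}
\hline
Case & Parities & $\EM_i^*$ & $\EM_i$ & Generators\\
\hline
I & $m$ and $i(M+1)$ even & $1$ & $1+t^M$ & none\\
\hline
II & $m$ odd, $M$ odd & $\dfrac1{1-t^{M-m}}$ &
$\dfrac{1+t^M}{1-t^{M-m}}$ & $A$\\
\hline
III & $m$ odd, $M$ even, $i=0$ & $\dfrac{1+t^{M-m}}{1-t^{2M-m-1}}$ &
$1+\dfrac{t^{M-m}+t^M}{1-t^{2M-m-1}}$ & $A,\ B$\\
\hline
IV & $m$ even, $M$ even, $i=1$ & $\dfrac{1+t^{M-1}}{1-t^{M-m}}$ &
$\dfrac{1+t^{2M-1}}{1-t^{M-m}}$ & $A,\ C$\\
\hline
V & $m$ odd, $M$ even, $i=1$ & $\dfrac{1+t^{M-1}}{1-t^{2M-m-1}}$ &
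$\dfrac{1+t^{2M-1}}{1-t^{2M-m-1}}$ & $B,\ C$\\
\hline
\end{tabular}
\medskip
\caption{The five cases cover all eight parities of $(m,M,i)$.
The last column is explained in \S\ref{gens}.}
\label{tab}
\end{table}

\begin{theorem}[{\cite[Theorem 2]{V}}]\label{cyc}
Let $m<M$ be odd, and regard $S^m$ and $S^M$ as unit spheres of complex
vector spaces. Let $0<s\le r$ and $\zeta=e^{2\pi\sqrt{-1}/r}$. The space of
maps $f:S^m\to S^M$ with $f(\zeta x)=\zeta^sf(x)$ has Poincar\'e series
$(1+t^M)/(1-t^{M-m})$. Its subspace of pointed maps has Poincar\'e series
$1/(1-t^{M-m})$.
\end{theorem}

Our proof starts from the observation that an even or odd map of $S^k$ is
the same thing as such a map of the equator together with an arbitrary
null-homotopy of it. The resulting fibration is induced from a path
fibration, and its whole spectral sequence is determined by one sign
computation (Lemma \ref{norm}).

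\begin{remark}
In \cite{V} these theorems are obtained from a spectral sequence built from
simplicial resolutions of discriminants, whose first term is then found by
calculating twisted homology of configuration spaces of projective and lens
spaces. That spectral sequence and those calculations have other uses; they
are neither needed nor reproved here.
\end{remark}

\begin{remark}
The closest earlier homotopy-theoretic work is that of Yamaguchi \cite{Y}
on the rational homotopy types of spaces of maps $\RP^m\to\RP^M$. Our space
$\EM_1$ double covers the component of the standard inclusion in such a
space. Restriction to the equator is a classical device, see \cite{HH} and
\cite[\S3.1]{AKY}.

The theorems can also be approached through general algebraic models, either
of section and mapping spaces \cite{H}, \cite{MR} or of homotopy fixed
points \cite{MW}. Two of our steps are elementary forms of ideas familiar
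from that theory: Lemma \ref{norm} is averaging over the group, and the
relation $uv=0$ in \S\ref{secdiff} reflects a quadratic differential in the
model of $\Map(S^m,S^M)$. However, we need no model theorem, no localization
of spaces and no theory of nilpotent spaces, even when $m=M-1$ and $\EM_i$
is not simply connected.
\end{remark}

\subsection{Notation and classical facts}\label{facts}

A \emph{free algebra} means a free graded commutative $\Q$-algebra, that is,
one which is polynomial on its even generators and exterior on its odd ones.
We use the multiplicative Serre spectral sequence \cite{S1} and the following
two facts.

\smallskip
(a) (Serre \cite{S1}, \cite{S2}.) The homotopy groups of $S^M$ are finitely
generated. A basis of $\pi_*(S^M)\otimes\Q$ consists of the class
$\iota\in\pi_M$ of the identity and, if $M$ is even, of the Whitehead square
$[\iota,\iota]\in\pi_{2M-1}$.

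\smallskip
(b) (Cartan--Serre, see \cite[Appendix]{MM}.) If $Y$ is simply connected and
has finitely generated homotopy groups, then $H^*(\Omega Y)$ is a free
algebra, and evaluation on spherical classes makes its space of
indecomposables dual to $\pi_*(\Omega Y)\otimes\Q$.

\smallskip
Let $\Omega_k=\Omega^kS^M$ be the space of all pointed maps $S^k\to S^M$.
It is $(M-k-1)$-connected. By (a) and (b), for $1\le k<M$ the algebra
$H^*(\Omega_k)$ is freely generated by
\[
a_k\ \text{ of degree } M-k\qquad\text{and, if $M$ is even,}\qquad
b_k\ \text{ of degree } 2M-k-1 .
\]
These classes take non-zero values on $\iota$ and $[\iota,\iota]$
respectively, under the identification $\pi_n(\Omega_k)=\pi_{n+k}(S^M)$.
When both are present their degrees have opposite parities. Hence
\begin{equation}\label{dim}
\dim H^q(\Omega_k)\le1\quad\text{for all } q,
\end{equation}
and the generators are unique up to non-zero factors.

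The cohomology suspension preserves values on spherical classes up to sign.
So for $k\ge2$ we may take $a_k$ and $b_k$ to be the suspensions of
$a_{k-1}$ and $b_{k-1}$. They then transgress to $a_{k-1}$ and $b_{k-1}$ in
the path fibration over $\Omega_{k-1}$.

Let $\tau:S^M\to S^M$ be multiplication by $(-1)^i$. The degrees of $\tau$
and of the antipodal map of $S^k$ are
\[
\delta=(-1)^{i(M+1)}\qquad\text{and}\qquad\varepsilon_k=(-1)^{k+1}.
\]
Define the \emph{sign} of $a_k$ to be $\varepsilon_k\delta$, and that of
$b_k$ to be $\varepsilon_k$. We call a generator \emph{positive} or
\emph{negative} according to its sign. Note that passing from $k$ to $k-1$
reverses all signs.

Finally, choose a chain of equators $S^0\subset S^1\subset\dots\subset S^m$
with $x_0\in S^0$. Put $F_k=\EM_i^*(S^k,S^M)$, and let
$j:F_k\hookrightarrow\Omega_k$ be the inclusion. Thus $F_0$ is a point and
$F_m=\EM_i^*$.

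\subsection{Generators and the differential}\label{gens}

\begin{proposition}\label{ring}
For $1\le k\le m$ the algebra $H^*(F_k)$ is freely generated by the classes
$j^*x$, where $x$ runs over the positive generators of $H^*(\Omega_k)$, and,
if $\delta=-1$, by one more class $C$ of degree $M-1$.
\end{proposition}

Put $A=j^*a_m$ and, for even $M$, $B=j^*b_m$. The class $a_m$ is positive if
$\varepsilon_m=\delta$, and $b_m$ is positive if $m$ is odd. So the free
generators of $H^*(\EM_i^*)$ are those in the last column of
Table \ref{tab}.

Let $\omega$ be the fundamental cohomology class of $S^M$. Since $M\ge2$,
the spectral sequence of a fibration over $S^M$ has constant coefficients
and two columns. Its only differential has the form
$d_Mx=\omega\otimes\theta x$. Here $\theta$ is an operator of degree $1-M$
on the cohomology of the fiber, and it satisfies the graded Leibniz rule.

\begin{proposition}\label{diff}
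For the bundle \eqref{ev} we have $\theta A=0$. In case {\rm III},
$\theta B$ is a non-zero multiple of $A$, and in case {\rm V},
$\theta B=0$. In cases {\rm IV} and {\rm V}, $\theta C$ is a non-zero
constant.
\end{proposition}

\section{Proof of Proposition \ref{ring}}

\begin{lemma}\label{pull}
For $1\le k\le m$ the restriction map $F_k\to F_{k-1}$ is the fibration
induced by $j:F_{k-1}\to\Omega_{k-1}$ from the path fibration over
$\Omega_{k-1}$. Its fibers are homotopy equivalent to $\Omega_k$, and its
base is simply connected.
\end{lemma}

\begin{proof}
An element of $F_k$ is determined by its restriction to a closed hemisphere
$D^k$ bounded by $S^{k-1}$. This restriction can be any map whose boundary
value lies in $F_{k-1}$. So $F_k\to F_{k-1}$ is induced by $j$ from the
restriction map
\[
\{\text{pointed maps } D^k\to S^M\}\longrightarrow\Omega_{k-1}.
\]
This is the path fibration, because $D^k$ is the reduced cone over
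$S^{k-1}$. By induction and the homotopy exact sequence, $F_k$ is
$(M-k-1)$-connected. In particular $F_{k-1}$ is $(M-k)$-connected, and
$M-k\ge1$.
\end{proof}

We now fix an identification of a fiber with $\Omega_k$. By \eqref{dim},
any other identification gives the same generators up to non-zero factors.
Take a closed round ball $U$ in the interior of $D^k$ and a map $f\in F_k$
with $f(U)=\{y_0\}$. Regard $\Omega_k$ as the space of maps
$\varphi:(U,\partial U)\to(S^M,y_0)$, and define $p:\Omega_k\to F_k$ by
\[
p(\varphi)(x)=
\begin{cases}
\varphi(x), & x\in U,\\
\tau\varphi(-x), & x\in -U,\\
f(x) & \text{otherwise.}
\end{cases}
\]
On $D^k$ this is the usual action of loops on a fiber of the path fibration.
Hence $p$ is a homotopy equivalence from $\Omega_k$ to the fiber
containing $f$.

\begin{lemma}\label{norm}
If $x$ is a positive generator of $H^*(\Omega_k)$, then $p^*j^*x=2x$.
\end{lemma}

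\begin{proof}
The map $jp(\varphi):S^k\to S^M$ is obtained from $f$ by inserting two
spheroids, one on $U$ and one on $-U$. So $jp$ is homotopic to the map
sending $\varphi$ to the loop sum of $f$ and these two spheroids. The paths
used to carry them to the base point do not matter, since $S^M$ is simply
connected. The summand $f$ can be dropped, since $\Omega_k$ is connected.

The first spheroid is $\varphi$. The second is $\varphi$ composed with
$\tau$ in the target and with the antipodal map $-U\to U$, of degree
$\varepsilon_k$, in the source. Therefore
\[
(jp)_*\alpha=\alpha+\varepsilon_k\,\tau_*\alpha
\qquad\text{for all }\alpha\in\pi_n(\Omega_k)=\pi_{n+k}(S^M).
\]
We have $\tau_*\iota=\delta\iota$ and
$\tau_*[\iota,\iota]=[\delta\iota,\delta\iota]=[\iota,\iota]$. Thus $jp$
doubles the spherical class corresponding to a positive generator $x$. By
\eqref{dim}, $(jp)^*x$ is a multiple of $x$, and evaluation on this
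spherical class shows that the factor is $2$.
\end{proof}

We prove the proposition by induction on $k$. For $k=1$ the map $p$ is a
homotopy equivalence $\Omega_1\to F_1$, because $F_0$ is a point. Since
$\varepsilon_1=1$, all generators of $H^*(\Omega_1)$ are positive, except
for $a_1$ when $\delta=-1$. In that case put $C=(p^*)^{-1}a_1$. The
assertion now follows from Lemma \ref{norm}.

Let $k\ge2$, and consider the spectral sequence of $F_k\to F_{k-1}$. By
Lemma \ref{pull} it has $E_2=H^*(F_{k-1})\otimes H^*(\Omega_k)$. A generator
$y_k\in\{a_k,b_k\}$ is negative exactly when $y_{k-1}$ is positive. So, by
the induction hypothesis, $E_2$ is a free algebra with generators of the
following three kinds.

\begin{enumerate}
\item The class $C$, if $\delta=-1$. All differentials vanish on it, because
it comes from the base.
\item The positive generators $x$ of $H^*(\Omega_k)$. All differentials
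vanish on them, because by Lemma \ref{norm} they extend to the classes
$\frac12j^*x$ on the total space.
\item A pair $y_k$, $j^*y_{k-1}$ for each negative generator $y_k$ of
$H^*(\Omega_k)$. By Lemma \ref{pull} and naturality, $y_k$ transgresses to
a non-zero multiple of $j^*y_{k-1}$.
\end{enumerate}

The free algebra on two generators $y,z$ with $dy=z$ has cohomology $\Q$,
whatever the parity of $y$. By the Leibniz rule and the K\"unneth formula,
the differential $d_{\deg y_k+1}$ therefore removes the pair $y_k$,
$j^*y_{k-1}$ and leaves the free algebra on the remaining generators. All
other differentials are zero. So $E_\infty$ is freely generated by the
classes (1) and (2).

These classes are represented in $H^*(F_k)$ by the pullback of $C$, which we
again call $C$, and by the classes $\frac12j^*x$. The monomials in these
representatives give a basis of the associated graded algebra $E_\infty$,
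hence they form a basis of $H^*(F_k)$. \qed

\section{Proof of Proposition \ref{diff}}\label{secdiff}

\subsection{The space of all maps}
Let $\MM=\Map(S^m,S^M)$. Evaluation at $x_0$ fibers it over $S^M$ with fiber
$\Omega_m$. We first find $\theta$ for this bundle. Define
$e:S^m\times\MM\to S^M$ by $e(x,f)=f(x)$, and write
\begin{equation}\label{kun}
e^*\omega=1\times u+\mu\times v,
\qquad u\in H^M(\MM),\quad v\in H^{M-m}(\MM),
\end{equation}
where $\mu$ is the fundamental cohomology class of $S^m$.

The class $u$ is the pullback of $\omega$ from the base. On the sphere
$S^{M-m}\to\Omega_m$ representing $\iota$, the map $e$ becomes a map
$S^m\times S^{M-m}\to S^M$ of degree $\pm1$. So the restriction of $v$ to
the fiber is a non-zero multiple of $a_m$. In particular $a_m$ extends to
the total space, and
\begin{equation}\label{ta}
\theta a_m=0 .
\end{equation}

Let $M$ be even. Squaring \eqref{kun} gives
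$0=1\times u^2+2\,\mu\times uv$, so $uv=0$. This means that
$\omega\otimes a_m$ vanishes in the limit term of the spectral sequence,
that is, $a_m$ lies in the image of $\theta$. By \eqref{dim} the group
$H^{2M-m-1}(\Omega_m)$ is spanned by $b_m$. Hence
\begin{equation}\label{tb}
\theta b_m=\lambda a_m,\qquad\lambda\ne0 .
\end{equation}

\subsection{Restriction to equivariant maps}
The inclusion $\EM_i\subset\MM$ is a map of bundles over $S^M$, so
$\theta j^*=j^*\theta$. By \eqref{ta} and \eqref{tb} we get $\theta A=0$
and, for even $M$, $\theta B=\lambda A$. This settles cases I--III.

On $S^m\times\EM_i$ we have $e(-x,f)=\tau e(x,f)$. By \eqref{kun}, the
restrictions $u'$, $v'$ of $u$, $v$ to $\EM_i$ therefore satisfy
\[
u'=\delta u',\qquad\varepsilon_mv'=\delta v' .
\]
In cases IV and V we have $\delta=-1$, so $u'=0$. Thus $\omega\otimes1$ is a
boundary, that is, $1$ lies in the image of $\theta$. By
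Proposition \ref{ring}, $H^{M-1}(\EM_i^*)$ is spanned by $C$, since $M-1$ is
odd and the other generator has even degree. So $\theta C\ne0$.

In case V we have in addition $\varepsilon_m=1$, so $v'=0$. Restricting to
the fiber gives $A=j^*a_m=0$, and hence $\theta B=\lambda A=0$. \qed

\section{Proof of Theorems \ref{main} and \ref{cyc}}

\subsection{Even and odd maps}
The series for $\EM_i^*$ in Table \ref{tab} are those of the free algebras
of Proposition \ref{ring}. The series for $\EM_i$ equals
\[
P(\ker\theta)+t^MP(\operatorname{coker}\theta),
\]
where $P$ denotes the Poincar\'e series. We read off $\theta$ from
Proposition \ref{diff}; below $l$ runs over the non-negative integers.

In cases I and II, $\theta=0$. So the series of the fiber is multiplied by
$1+t^M$.

In case III, $A$ is odd and $B$ is even. We have
$\theta(B^{l+1})=(l+1)\lambda AB^l$ and $\theta(AB^l)=0$. The kernel has the
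basis $1$, $AB^l$, and the cokernel has the basis $B^l$. This gives
$1+(t^{M-m}+t^M)/(1-t^{2M-m-1})$.

In cases IV and V, $C$ is odd. Let $Z$ be the other generator ($A$ or $B$
respectively), and let $n$ be its degree, which is even. Then
$\theta(Z^l)=0$, and $\theta(CZ^l)$ is a non-zero multiple of $Z^l$. The
kernel has the basis $Z^l$, and the cokernel has the basis $CZ^l$. This
gives $(1+t^{2M-1})/(1-t^n)$.

The non-zero values of $\theta$ just found are exactly the differentials
listed in Theorem \ref{main}. \qed

\subsection{Cyclic groups}
We may assume that $x_0=(1,0,\dots,0)$. In place of the equators we use the
skeleta $X_0\subset\dots\subset X_m=S^m$ of the standard $\Z_r$-invariant
cell decomposition \cite[Example 2.43]{Hat}. For odd $k$, $X_k=S^k$ is the
unit sphere in the first $(k+1)/2$ complex coordinates. For even $k$, $X_k$
consists of the points of $S^{k+1}$ whose last coordinate is a non-negative
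multiple of a power of $\zeta$. Thus $X_0$ is the orbit of $x_0$, and each
$X_k\setminus X_{k-1}$ is a single free orbit of open $k$-cells. For even
$k>0$ these cells are hemispheres bounded by $S^{k-1}$.

Now let $F_k$ be the space of pointed maps $f:X_k\to S^M$ with
$f(\zeta x)=\zeta^sf(x)$. Such a map is an element of $F_{k-1}$ together
with an extension over one $k$-cell. So, as in Lemma \ref{pull},
$F_k\to F_{k-1}$ is a fibration with fiber $\Omega_k$ and simply connected
base. For odd $k$ we again have an inclusion $j:F_k\to\Omega_k$. For even
$k>0$ the fibration is induced by $j$ from the path fibration over
$\Omega_{k-1}$.

We claim that \emph{$F_k$ has the cohomology of a point for even $k$, and
that $j^*:H^*(\Omega_k)\to H^*(F_k)$ is an isomorphism for odd $k$.} This
holds for the one-point space $F_0$, and we proceed by induction.

Let $k$ be odd. Define $p$ as before, inserting $\varphi$ in a ball inside
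one $k$-cell and its equivariant copies in the translates of this ball.
Since $F_{k-1}$ has the cohomology of a point, $p^*$ is an isomorphism. In
the proof of Lemma \ref{norm} there are now $r$ spheroids, and the group
acts on both $S^k$ and $S^M$ by maps of degree $1$. So $p^*j^*a_k=ra_k$.
Since $H^*(\Omega_k)=\Q[a_k]$, the map $p^*j^*$ is an isomorphism, and hence
so is $j^*$.

Let $k>0$ be even. By the induction hypothesis, the spectral sequence of the
path fibration over $\Omega_{k-1}$ maps isomorphically to that of
$F_k\to F_{k-1}$, starting from $E_2$. The path space is contractible, so
$F_k$ has the cohomology of a point. This proves the claim.

For $k=m$ we get $H^*(F_m)=\Q[j^*a_m]$, with Poincar\'e series
$1/(1-t^{M-m})$. By \eqref{ta}, $\theta j^*a_m=j^*\theta a_m=0$. So
$\theta=0$, and the series of the non-pointed space is
$(1+t^M)/(1-t^{M-m})$. \qed

\begin{remark}
Formulas \eqref{ta} and \eqref{tb} also give Table 3 of \cite{V}, which
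concerns the space $\MM$ of all maps. For odd $m$ the calculation is that
of cases II and III. For even $m$ and odd $M$ we have $\theta=0$, and the
series is $(1+t^M)(1+t^{M-m})$. For even $m$ and $M$ we have
$\theta(b_ma_m^l)=\lambda a_m^{l+1}$, and the series is
$t^M+(1+t^{3M-m-1})/(1-t^{M-m})$.
\end{remark}

\end{document}
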